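\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\C}{\mathbf{\Delta}^n_+}
\newcommand{\PP}{\mathbf{\Pi}^n}

\title{The half simplex cone is sliding minimal for every weight\\ in dimension seven and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\paragraph{Historical background}
In Almgren's model of soap films \cite{Alm} the singularities of a film are described by minimal cones. Taylor \cite{Tay} classified these cones in $\R^3$. In higher dimension two polyhedral families of codimension one are classical. Lawlor and Morgan \cite{LM} used paired calibrations to establish the minimality of $\mathbf{\Delta}^n$, the cone over the $(n-2)$-skeleton of a regular simplex of $\R^n$ centred at the origin. Brakke \cite{Bra} proved that the analogous cone for the cube is minimal when $n\ge4$, and that for $n\ge7$ it stays minimal if interfaces between opposite regions are free of charge. More recently Valfells \cite{Val} showed that the simplex and the cube give the only piecewise linear minimal hypercones of $\R^4$ that are not cylinders. Huang, Liang and Zhang \cite{HLZ} proved that the product of two simplex cones is minimal.

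\paragraph{Sliding boundary}
In David's sliding problem \cite{Dav} the points of a film that lie on a given set $\Gamma$ may move, provided that they remain in $\Gamma$. Cavallotto \cite{Cav,Cav3} studied this problem in a half-space $\R^n_+$, with $\Gamma=\partial\R^n_+$ and with the energy
\[
J_\alpha(E):=\h^{n-1}(E\setminus\Gamma)+\alpha\,\h^{n-1}(E\cap\Gamma),\qquad 0\le\alpha\le1 .
\]
Place one vertex of the simplex straight below the origin, and let $\C:=\mathbf{\Delta}^n\cap\R^n_+$. The main theorem of \cite{Cav} says that, for $n\ge3$, the cone $\C$ is sliding minimal for $J_\alpha$ whenever
\[
\alpha\ge\alpha_n:=\sqrt{\frac{n+1}{2n}} .
\]
The number $\alpha_n$ is the cosine of the angle between $\Gamma$ and the sloping folds of the cone, so it is the value suggested by Young's law. It is always larger than $0.707$.

Since $\h^{n-1}(\C\cap\Gamma)=0$, the weights for which $\C$ is sliding minimal form a closed interval $[\alpha_n^*,1]$. Cavallotto's theorem reads $\alpha_n^*\le\alpha_n$, and he also proved that $\alpha_3^*=\alpha_3$. To our knowledge no better bound has been obtained for any $n\ge4$. The recent works \cite{FTW,Via} on minimising cones with capillary or free boundary deal with a single interface between two regions. We will show that Young's angle gives the threshold only in dimension three, and that from dimension seven on no condition on $\alpha$ is needed.

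\begin{thm}\label{main}
If $n\ge7$, the cone $\C$ is sliding minimal for $J_\alpha$ for every $\alpha\in[0,1]$, that is, $\alpha_n^*=0$. In dimensions $4$, $5$ and $6$,
\[
0.51<\alpha_4^*<0.61,\qquad 0.1<\alpha_5^*<0.41,\qquad \alpha_6^*<0.21 .
\]
\end{thm}

Thus a restriction on $\alpha$ is necessary for $n\le5$ and unnecessary for $n\ge7$. We do not decide whether $\alpha_6^*=0$, and we do not find the exact values of $\alpha_4^*$ and $\alpha_5^*$.

The same method gives a family of interior singularities whose minimality we have not found in the literature. Let $\PP$ be the union of $\C$ and its mirror image in $\Gamma$. It is the cone over the $(n-2)$-skeleton of a right prism whose base is a regular $(n-1)$-simplex.

\begin{thm}\label{prism}
For every $n\ge5$ the cone $\PP$ is an Almgren minimal set in $\R^n$.
\end{thm}

This range of dimensions is optimal, since $\mathbf{\Pi}^3$ and $\mathbf{\Pi}^4$ are not minimal \cite{Tay,Val}.

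Our starting point is the calibration of \cite{LM}, adapted to the half-space as in \cite{Cav}. We keep the error term that is discarded there, and bound it from below by an anisotropic perimeter of the region above the film. The main step is to show that this perimeter controls the area in which the region touches $\Gamma$. To do so we apply the Wulff inequality to each horizontal slice, with a Wulff shape that depends on the slice. The idea of treating the slices of a set and those of the Wulff shape together is that of partial anisotropic symmetrisation, for which see Van Schaftingen \cite{VS}. The dependence on the dimension parallels Brakke's result for the cube, which suggested the question. His proof is different, and proceeds by solving a dual maximal flow problem.

In Section \ref{sets} we describe the setting and write the calibration as an identity. Section \ref{slices} is devoted to the inequality between anisotropic perimeter and contact area. In Section \ref{minimal} we prove the upper bounds in Theorem \ref{main}, and then Theorem \ref{prism}. In Section \ref{nonminimal} we construct the competitors that give the lower bounds. Two computations on simplices are left to Appendix \ref{app}.

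\section{Minimal sets}\label{sets}

From now on $n\ge4$, $d:=n-1$ and $c:=\alpha_n$. Points of $\R^n$ are written $(x,z)\in\R^d\times\R$. We set $\R^n_+:=\{z\ge0\}$, $H:=\{z>0\}$, $\Gamma:=\{z=0\}$ and $\hat z:=(0,1)$. For a subset $A$ of $\R^d$ or of $\Gamma$, we write $|A|$ for its $d$-dimensional measure. Balls are open and centred at the origin.

\subsection{Sliding boundary}

We use the notions of \cite{Alm,Dav}, in the form adopted in \cite{Cav}.

\begin{defn}[Sliding minimal set]
Let $E\subset\R^n_+$ be closed, with locally finite $\h^d$ measure. A sliding competitor for $E$ is a set $M=\phi_1(E)$, where $\phi:[0,1]\times E\to\R^n_+$ is continuous and
\begin{enumerate}
\item $\phi_0$ is the identity and $\phi_1$ is Lipschitz;
\item for some ball $B_0$, every $\phi_t$ is the identity on $E\setminus B_0$ and maps $E\cap B_0$ into $B_0$;
\item $\phi_t(E\cap\Gamma)\subset\Gamma$ for all $t$.
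\end{enumerate}
The set $E$ is sliding minimal for $J_\alpha$ if $J_\alpha(E\setminus M)\le J_\alpha(M\setminus E)$ for all such $M$.
\end{defn}

Equivalently, $J_\alpha(E\cap B)\le J_\alpha(M\cap B)$ for a ball $B\supset\overline{B_0}$. Almgren minimal sets in $\R^n$ are defined in the same way, with maps $\phi_t:\R^n\to\R^n$, without the third condition, and with $\h^d$ in place of $J_\alpha$.

\subsection{Our setting}

Let $a_1,\dots,a_n\in\R^d$ be the vertices of a regular simplex centred at the origin, normalised by
\[
|a_i|^2=\frac{n-1}{n+1},\qquad a_i\cdot a_j=-\frac1{n+1}\quad(i\ne j).
\]
We set
\[
\tau(x):=\max_i a_i\cdot x,\qquad P:=\{\tau\le1\},\qquad w_0:=0,\qquad w_i:=c\,(a_i,-1).
\]
Then $|w_i-w_j|=1$ for $0\le i<j\le n$. If $\bar w$ is the barycentre of $w_0,\dots,w_n$, the points $\bar w-w_i$ are the vertices of a regular simplex placed as in the Introduction. The regions into which $\C$ divides $H$ are therefore
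\[
V_i:=\{y\in H:\ w_i\cdot y>w_j\cdot y\ \text{ for all }j\ne i\},\qquad 0\le i\le n .
\]
The unit normal to the fold between $V_i$ and $V_j$, pointing towards $V_j$, is $w_j-w_i$. In particular $V_0=\{z>\tau(x)\}$. The cone $\C$ consists of the graph of $\tau$, made of $n$ sloping folds, and of the vertical folds below the creases of this graph.

Let $R(x,z):=(x,-z)$, so that $\PP=\C\cup R(\C)$. The complement of $\PP$ consists of the $n+2$ open convex cones over the facets of the prism $P\times[-1,1]$. We call them $D_+:=V_0$, $D_-:=R(V_0)$ and $D_1,\dots,D_n$, where $D_i\cap H=V_i$.

\subsection{Regions of a competitor}

We denote by $\partial^*U$ the reduced boundary of $U$, and use two standard facts. An open set whose boundary has locally finite $\h^d$ measure has locally finite perimeter \cite[Proposition 3.62]{AFP}. In a finite partition of $\R^n$ into sets of locally finite perimeter, $\h^d$-almost every point of the reduced boundary of one set lies on the reduced boundary of exactly one other set, and the two outer normals are opposite \cite[Theorem 4.17]{AFP}.

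\begin{lem}\label{regions}
Let $\psi:\PP\to\R^n$ be continuous and equal to the identity outside a ball $B_0$, with $\psi(\PP\cap B_0)\subset B_0$. Suppose that $N:=\psi(\PP)$ has locally finite $\h^d$ measure. Then $\R^n\setminus N$ is the disjoint union of open sets $W_+,W_-,W_1,\dots,W_n$ of locally finite perimeter such that $W_\pm$ are connected, $\partial W_j\subset N$, and $W_j\setminus\overline{B_0}=D_j\setminus\overline{B_0}$ for every $j$.
\end{lem}

To see this, use Tietze's theorem to extend $\psi$ to a continuous map $\Psi:\R^n\to\R^n$ that is the identity outside $B_0$ and maps $\overline{B_0}$ into itself. The set $N$ is closed, and each $D_j\setminus\overline{B_0}$ is a connected subset of its complement.

Suppose that a path in $\R^n\setminus N$ joins $y\in D_j\setminus\overline{B_0}$ to $y'\in D_l\setminus\overline{B_0}$, with $l\neq j$. Let $B'$ be a ball containing the path. The path avoids $\Psi(\partial(D_j\cap B'))\subset N\cup\partial B'$, so the degree $\deg(\Psi,D_j\cap B',\cdot)$ is constant along it. This is impossible, because the degree is $1$ at $y$ and $0$ at $y'$.

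Hence the sets $D_j\setminus\overline{B_0}$ lie in distinct components $W_j$ of $\R^n\setminus N$. All the other components are contained in $\overline{B_0}$, and we add them to $W_1$. This proves Lemma \ref{regions}.

\subsection{Paired calibration}

In order to treat both theorems at once we allow one additional region, with label $*$, and we put $w_*:=-\hat z$ and $V_*:=\emptyset$. Since $|w_*-w_i|^2=2-2c\le1$ for $i\ge1$, we have $|w_i-w_j|\le1$ for every pair of labels.

Let $U_*,U_0,\dots,U_n$ be sets of locally finite perimeter in $\R^n$ that partition $H$ up to a null set. Assume that each $U_i\triangle V_i$ is compactly contained in a ball $B$. We write
\[
M_{ij}:=\partial^*U_i\cap\partial^*U_j\cap H\cap B,\qquad A_i:=\partial^*U_i\cap\Gamma\cap B,
\]
and we let $\nu_{ij}$ be the unit normal to $M_{ij}$ pointing towards $U_j$. A sum over $i<j$ runs over all unordered pairs of labels.

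\begin{lem}\label{identity}
With this notation,
\begin{equation}\label{cal}
\begin{aligned}
\sum_{i<j}\h^d(M_{ij})-\h^d(\C\cap B)={}&\sum_{i<j}\int_{M_{ij}}\bigl(1-(w_j-w_i)\cdot\nu_{ij}\bigr)\,d\h^d\\
&-c\,|A_0|+(1-c)\,|A_*| ,
\end{aligned}
\end{equation}
and all the integrands are nonnegative.
\end{lem}

Indeed, the sets $A_i$ partition $\Gamma\cap B$ up to a null set, and the inner normal to $U_i$ on $A_i$ is $\hat z$. Therefore
\[
\sum_i w_i\cdot D\mathbf 1_{U_i}(B)=\sum_{i<j}\int_{M_{ij}}(w_j-w_i)\cdot\nu_{ij}\,d\h^d+c|A_0|-(1-c)|A_*|-c|\Gamma\cap B| .
\]
Since $\mathbf 1_{U_i}-\mathbf 1_{V_i}$ has compact support in $B$, the left-hand side does not change if the $U_i$ are replaced by the $V_i$. For the $V_i$ the right-hand side equals $\h^d(\C\cap B)-c|\Gamma\cap B|$. This proves Lemma \ref{identity}.

\section{Horizontal slices}\label{slices}

\subsection{The Wulff shape}

For a compact convex set $L$ let $\Phi_L(\nu):=\max_{X\in L}X\cdot\nu$. We consider the convex body
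\[
\begin{aligned}
K&:=\{X\in\R^n:\ |cX+w_i|\le1\ \text{ for }i=1,\dots,n\}\\
&\phantom{:}=\{(x,z):\ |x|^2+2\tau(x)\le2z-z^2\}.
\end{aligned}
\]
For $0<h\le1$ let $K^h:=K\cap\{z\le h\}$. This set contains the origin. By the definition of $K$, every unit vector $\nu$ satisfies
\begin{equation}\label{support}
0\le c\,\Phi_{K^h}(\nu)\le1-w_i\cdot\nu,\qquad i=1,\dots,n .
\end{equation}
In particular $\Phi_{K^h}$ vanishes at the outer normals $w_1,\dots,w_n$ of $V_0$.

For $0\le t\le1$ we measure the slice $K_t:=\{x:(x,t)\in K\}$ by
\[
k(t):=\bigl(|K_t|/|P|\bigr)^{1/d}.
\]
Let $\E$ denote the mean over $p\in\partial P$ with respect to surface measure, and let $q:=|p|^2$. Put $\delta:=2t-t^2$. For $r\ge0$, the point $rp$ belongs to $K_t$ exactly when $qr^2+2r\le\delta$. All the facets of $P$ have the same distance from the origin, so
\begin{equation}\label{k}
k(t)^d=\E\bigl[\rho_\delta(q)^d\bigr],\qquad\text{where }\ \rho_\delta(q):=\frac{\delta}{1+\sqrt{1+q\delta}} .
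\end{equation}
Thus $k$ is continuous and strictly increasing on $[0,1]$, and $k(t)\le\delta/2\le t$. We denote by $g:[0,k(1)]\to[0,1]$ its inverse, and we set
\[
\eta(b):=g(b)-b\ge0 .
\]

We will compare $\eta$ with the explicit functions
\[
\eta_m(b):=1-b-\sqrt{1-2b-mb^2}\qquad(m>0,\ b\ge0,\ mb^2+2b\le1).
\]
For $t=b+\eta_m(b)$ we have $\delta=mb^2+2b$ and $\rho_\delta(m)=b$. Hence, for this value of $\delta$,
\begin{equation}\label{compare}
\E\bigl[\rho_\delta(q)^d\bigr]\ge\rho_\delta(m)^d\quad\Longrightarrow\quad b\le k(1)\ \text{ and }\ \eta(b)\le\eta_m(b).
\end{equation}
The $j$-th derivative of $y\mapsto y^{-d}$ has sign $(-1)^j$, and for $j\ge1$ that of $q\mapsto1+\sqrt{1+q\delta}$ has sign $(-1)^{j-1}$. By Fa\`a di Bruno's formula,
\begin{equation}\label{cm}
(-1)^j\frac{d^j}{dq^j}\,\rho_\delta(q)^d\ge0\qquad(j\ge0,\ q\ge0).
\end{equation}
In particular $\rho_\delta^d$ is convex. In Appendix \ref{app} we check that $\E[q]=n+1$. Jensen's inequality and \eqref{compare} then give
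\begin{equation}\label{jensen}
b\le k(1)\ \text{ and }\ \eta(b)\le\eta_{n+1}(b)\qquad\text{whenever }(n+1)b^2+2b\le1 .
\end{equation}

\subsection{The contact area}

For $0<b\le k(1)$ we define
\begin{equation}\label{gamma}
\gamma(b):=d\left(b-\int_1^\infty\eta\bigl(b\,r^{1-d}\bigr)\,r^{d-1}\,dr\right).
\end{equation}
By \eqref{jensen} we have $\eta(b)=O(b^2)$, so the integrand is $O(b^2r^{1-d})$. Hence the integral converges, and $\gamma(b)\to0$ as $b\to0$. This is where we need $n\ge4$. The rest of the section is the proof of the following inequality.

\begin{prop}\label{key}
Let $0<h\le1$, and suppose that $\gamma(b)\ge h$ for some $b\in(0,k(1)]$. Let $U\subset H$ have locally finite perimeter in $\R^n$, with outer normal $\nu$, and let $U\triangle V_0$ be bounded. Then
\begin{equation}\label{trace}
\int_{\partial^*U\cap H}\Phi_{K^h}(\nu)\,d\h^d\ \ge\ h\,|\partial^*U\cap\Gamma| .
\end{equation}
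\end{prop}

We first choose $b$. The substitution $\beta=br^{1-d}$ gives
\[
\gamma(b)=d\,b-\frac{d}{d-1}\,b^{\frac d{d-1}}\int_0^b\eta(\beta)\,\beta^{-\frac{2d-1}{d-1}}\,d\beta .
\]
So $\gamma$ is of class $C^1$, and
\[
\gamma'(b)=\frac{d}{(d-1)\,b}\,\bigl(\gamma(b)-g(b)\bigr).
\]
Let $b$ be the smallest positive number with $\gamma(b)=h$. Then $\gamma'(b)\ge0$, and therefore
\begin{equation}\label{choice}
\gamma(b)=h,\qquad g(b)\le h,\qquad k(h)\ge b .
\end{equation}

Next we reduce \eqref{trace} to an inequality in one variable. Write $\nu=(\nu',\nu_z)$, let $U_z:=\{x:(x,z)\in U\}$, and let $v(z):=|U_z|/|P|$. Then $v(z)=0$ for $z<0$ and $v(z)=z^d$ for large $z$. The set $U$ is bounded in every horizontal slab. The divergence theorem for the fields $\zeta(z)\hat z$, with $\zeta\in C^1_c(\R)$, shows that $v\in BV_{loc}(\R)$ and that
\begin{equation}\label{vertical}
\int_{\partial^*U}\zeta(z)\,\nu_z\,d\h^d=-|P|\int\zeta\,dDv .
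\end{equation}
This is an identity between measures, so it holds for every bounded Borel function $\zeta$ with bounded support. We work with the right-continuous representative of $v$. Since $\nu=-\hat z$ on $\partial^*U\cap\Gamma$, the choice $\zeta=\mathbf 1_{\{0\}}$ gives
\[
|\partial^*U\cap\Gamma|=|P|\,v(0).
\]
Let $I$ be the left-hand side of \eqref{trace} divided by $|P|$. We have to show that $I\ge h\,v(0)$.

For almost every $z$ the slice $U_z$ has finite perimeter in $\R^d$. Moreover its reduced boundary agrees with the slice of $\partial^*U$ up to an $\h^{d-1}$-null set, and its outer normal is $\nu'/|\nu'|$ \cite[Theorem 18.11]{Mag}. The coarea factor of the function $z$ on $\partial^*U$ is $|\nu'|$. We also use the Wulff inequality \cite[Theorem 20.8]{Mag}: if $L\subset\R^d$ is a convex body with the origin in its interior, and $F\subset\R^d$ has finite measure and finite perimeter, then
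\[
\int_{\partial^*F}\Phi_L(\nu_F)\,d\h^{d-1}\ge d\,|L|^{1/d}|F|^{1-1/d}.
\]

Let $T>0$ and let $\zeta:(0,T]\to(0,h]$ be a Borel function. Since $K_{\zeta(z)}\times\{\zeta(z)\}\subset K^h$, we have
\[
\Phi_{K^h}(\nu)\ge\Phi_{K_{\zeta(z)}}(\nu')+\zeta(z)\,\nu_z .
\]
We integrate this over $\partial^*U\cap\{0<z\le T\}$, and use $\Phi_{K^h}\ge0$ above height $T$. To the first term we apply the coarea formula and the Wulff inequality, and to the second we apply \eqref{vertical}. The result is
\begin{equation}\label{oned}
I\ \ge\ d\int_0^Tk(\zeta(z))\,v(z)^{1-1/d}\,dz-\int_{(0,T]}\zeta\,dDv .
\end{equation}

It remains to choose $\zeta$. Let $v_0:=\inf_{z>0}v(z)$. A dilation of $U$ multiplies $I$, $v(0)$ and $v_0$ by the same factor, so we may assume that $v_0=0$ or $v_0=1$. Fix $\varepsilon>0$ and a height $z_1>0$ with $v(z_1)<v_0+\varepsilon$.

If $v_0=0$, we take $T=z_1$ and $\zeta\equiv h$. Then \eqref{oned} gives $I\ge h\,(v(0)-\varepsilon)$.

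If $v_0=1$, we take $T>\max\{z_1,1\}$ so large that $v(T)=T^d$, and we set
\[
G(y):=\int_1^yg\bigl(b\,s^{1/d-1}\bigr)\,ds\qquad(y\ge1).
\]
This function is $C^1$ and nonnegative, and $0<G'\le g(b)\le h$. On $(0,z_1]$ we let $\zeta:=h$. On $(z_1,T]$ we let $\zeta(z):=G'(v(z))$ where $v$ is continuous, and at a jump point we let $\zeta(z)$ be the mean of $G'$ between the two one-sided limits of $v$. The chain rule in $BV$ \cite[Theorem 3.96]{AFP} says that $D(G\circ v)=\zeta\,Dv$ on $(z_1,T]$. Hence
\[
\begin{aligned}
\int_{(0,T]}\zeta\,dDv&=h\bigl(v(z_1)-v(0)\bigr)+G(T^d)-G(v(z_1))\\
&\le h\bigl(1+\varepsilon-v(0)\bigr)+G(T^d).
\end{aligned}
\]
Moreover $k(\zeta)\,v^{1-1/d}\ge b$ almost everywhere in $(0,T]$. Below $z_1$ this follows from \eqref{choice} and $v\ge1$. Above $z_1$ it is an equality, by the definition of $G$. Finally, the substitution $s=r^d$ and the inequality $\eta\ge0$ give
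\[
G(T^d)=d\,b\,(T-1)+d\int_1^T\eta\bigl(br^{1-d}\bigr)r^{d-1}\,dr\le d\,b\,T-\gamma(b).
\]
Inserting these three estimates in \eqref{oned}, we find
\[
I\ge\gamma(b)-h\bigl(1+\varepsilon-v(0)\bigr)=h\,\bigl(v(0)-\varepsilon\bigr).
\]
In both cases we let $\varepsilon\to0$, and Proposition \ref{key} is proved.

\section{Minimal cones}\label{minimal}

\subsection{Half simplex}

We begin with the criterion from which all the upper bounds follow.

\begin{prop}\label{criterion}
Let $0<h\le1$, and suppose that $\gamma(b)\ge h$ for some $b\in(0,k(1)]$. Then $\alpha_n^*\le\alpha_n(1-h)$.
\end{prop}

Let $M=\phi_1(\C)$ be a sliding competitor, and let $B\supset\overline{B_0}$ be a ball. We extend $\phi_1$ to $\PP$ by using $R\circ\phi_1\circ R$ on the lower half. The two definitions agree on $\Gamma$ because of the sliding condition. Lemma \ref{regions} applies with $N=M\cup R(M)$.

By symmetry $R(W_+)=W_-$. These two sets are disjoint, so $W_+$ does not meet $\Gamma$. Being connected, it lies in $H$, and thus $\partial W_+\subset N\cap\R^n_+=M$. We set
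\[
U_0:=W_+,\qquad U_i:=W_i\cap H\quad(1\le i\le n),\qquad U_*:=\emptyset .
\]
The sets $M_{ij}$ are essentially disjoint subsets of $M\setminus\Gamma$, and $A_0\subset M\cap\Gamma$. On the right of \eqref{cal} we keep only the integrals over the sets $M_{0i}$, and we bound them by \eqref{support}. Outside $B$ the normals to $U_0$ are those of $V_0$, at which $\Phi_{K^h}$ vanishes. By Proposition \ref{key},
\[
\begin{aligned}
J_\alpha(M\cap B)-J_\alpha(\C\cap B)&\ge c\int_{\partial^*U_0\cap H}\Phi_{K^h}(\nu)\,d\h^d-(c-\alpha)|A_0|\\
&\ge\bigl(\alpha-c(1-h)\bigr)\,|A_0| .
\end{aligned}
\]
This proves Proposition \ref{criterion}.

Let us now estimate $\gamma$. The function $\eta_m$ satisfies
\begin{equation}\label{recursion}
\eta_m=\tfrac{m+1}2\,b^2+b\,\eta_m+\tfrac12\,\eta_m^2 .
\end{equation}
So its Taylor series $\sum_{j\ge2}e_jb^j$, which converges when $b\ge0$ and $mb^2+2b<1$, has positive coefficients, and $e_2=(m+1)/2$. Integrating term by term,
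\begin{equation}\label{series}
\int_1^\infty\eta_m\bigl(br^{1-d}\bigr)r^{d-1}\,dr=\sum_{j\ge2}\frac{e_j\,b^j}{(d-1)(j-1)-1}.
\end{equation}
We take $m=n+1$, and write
\[
\eta_{n+1}(b)=(n+2)\,b^2\,\theta,\qquad\theta:=\frac1{1-b+\sqrt{1-2b-(n+1)b^2}}\ge\frac12 .
\]
For $j\ge3$ the denominators in \eqref{series} are at least $2d-3$. Together with \eqref{jensen}, this gives
\begin{equation}\label{simple}
\gamma(b)\ge d\,b\left[1-(n+2)\,b\left(\frac1{2(d-2)}+\frac{\theta-\frac12}{2d-3}\right)\right].
\end{equation}

\begin{itemize}
\item For $n\ge8$ we take $b=2/(n+1)$. Then $1-b\ge7/9$ and $1-2b-(n+1)b^2=1-8/(n+1)\ge1/9$, so $\theta\le9/10$. Also $d\,b\ge14/9$ and $(n+2)b\le20/9$. Hence
\[
\gamma(b)\ge\frac{14}9\left[1-\frac{20}9\left(\frac1{10}+\frac2{55}\right)\right]=\frac{322}{297}>1 ,
\]
and Proposition \ref{criterion} with $h=1$ gives $\alpha_n^*=0$.

\item For $n=4$ we take $b=3/20$. Then $\theta<0.62$ and $\gamma(b)\ge0.45\,(1-0.9\cdot0.54)>0.23$. Hence $\alpha_4^*\le0.77\sqrt{5/8}<0.61$.

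\item For $n=5$ we take $b=1/5$. Then $\theta=5/7$ and $\gamma(b)\ge0.8\,(1-0.41)=0.472$. Hence $\alpha_5^*\le0.528\sqrt{3/5}<0.41$.
\end{itemize}

For $n=6$ and $n=7$ we keep more terms of \eqref{series}, with $m=7$ and $b=1/4$. By \eqref{recursion} the coefficients $e_2,\dots,e_6$ are $4,4,12,28,84$. The corresponding terms $e_jb^j$ are $256$, $64$, $48$, $28$, $21$, each divided by $1024$. Since $\eta_7(1/4)=1/2$, the remaining terms add up to $95/1024$. If $S_d$ denotes the sum in \eqref{series}, then
\begin{equation}\label{sums}
\begin{aligned}
1024\,S_5&\le\frac{256}3+\frac{64}7+\frac{48}{11}+\frac{28}{15}+\frac{21}{19}+\frac{95}{23}<106,\\
1024\,S_6&\le\frac{256}4+\frac{64}9+\frac{48}{14}+\frac{28}{19}+\frac{21}{24}+\frac{95}{29}<80.2 .
\end{aligned}
\end{equation}
For $n=6$, inequality \eqref{jensen} gives $\gamma(1/4)\ge5\,(1/4-S_5)>750/1024>0.73$. Hence $\alpha_6^*\le0.27\sqrt{7/12}<0.21$.

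\subsection{Dimension seven}

When $n=7$, Jensen's inequality only gives $\eta\le\eta_8$. To use the bound on $S_6$ we take into account two more moments of $q$.

\begin{lem}\label{seven}
Let $n=7$. Then $k(1)\ge1/4$, and $\eta(b)\le\eta_7(b)$ for $1/10\le b\le1/4$.
\end{lem}

For these values of $b$ we have $\delta=7b^2+2b\in[0.27,1]$. Let $F(q):=\rho_\delta(q)^6$. By \eqref{compare} it is enough to prove that $\E[F(q)]\ge F(7)$. We use Gaussian quadrature with two nodes. In Appendix \ref{app} we show that $y:=q/8-1$ satisfies
\begin{equation}\label{moments}
\E[y]=0,\qquad\E[y^2]=\frac5{18},\qquad\E[y^3]=\frac{23}{99}.
\end{equation}
Therefore the polynomial $\Lambda(y):=y^2-\frac{46}{55}y-\frac5{18}$ satisfies $\E[\Lambda(y)]=\E[y\Lambda(y)]=0$. Since $\Lambda(-0.255)>0>\Lambda(-1/4)$ and $\Lambda(9/8)>0$, its roots obey
\[
-0.255<y_1<-\tfrac14,\qquad 0<y_2<\tfrac98 .
\]
The probability measure on $\{y_1,y_2\}$ with mean zero gives to $y_1$ the mass
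\[
\lambda=\frac{y_2}{y_2-y_1}=\frac{5/18}{5/18+y_1^2}>0.81 .
\]
This measure agrees with $\E$ on $1$, $y$, $\Lambda$ and $y\Lambda$, hence on all polynomials of degree at most three.

Let $q_i:=8(1+y_i)$, so that $0<q_1<6$ and $q_2<17$. By \eqref{cm} we have $F^{(4)}\ge0$. The error formula for Hermite interpolation then shows that the cubic which matches $F$ and $F'$ at $q_1$ and $q_2$ lies below $F$ on $[0,\infty)$. Taking means, and using that $F$ is decreasing, we obtain
\[
\E[F(q)]\ge\lambda F(q_1)+(1-\lambda)F(q_2)\ge0.81\,F(6)+0.19\,F(17).
\]
The quantity
\[
\delta\,\frac{\partial}{\partial\delta}\log\bigl(1+\sqrt{1+m\delta}\bigr)=\frac12\left(1-\frac1{\sqrt{1+m\delta}}\right)
\]
increases with $m$. So $F(6)/F(7)$ increases with $\delta$, while $F(17)/F(7)$ decreases. Evaluating them at $\delta=0.27$ and $\delta=1$ respectively,
\[
\begin{aligned}
\frac{F(6)}{F(7)}&\ge\left(\frac{2.7}{1+\sqrt{2.62}}\right)^6>1.031^6>1.2,\\
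\frac{F(17)}{F(7)}&\ge\left(\frac{1+\sqrt8}{1+\sqrt{18}}\right)^6>0.73^6>0.15 .
\end{aligned}
\]
Since $0.81\cdot1.2+0.19\cdot0.15=1.0005$, Lemma \ref{seven} follows.

For $b\le1/10$ we use \eqref{jensen} instead:
\[
\eta(b)-\eta_7(b)\le\eta_8(b)-\eta_7(b)\le\frac{b^2}{2\sqrt{1-2b-8b^2}}\le\frac{b^2}{2\sqrt{0.72}}\le\frac35\,b^2 .
\]
In the integral that defines $\gamma(1/4)$, the argument $r^{-5}/4$ is below $1/10$ only for $r>r_1:=(5/2)^{1/5}$. Note that $r_1^4>2$, because $(5/2)^4>2^5$. By \eqref{sums},
\[
\int_1^\infty\eta\bigl(r^{-5}/4\bigr)r^5\,dr\le S_6+\frac3{80}\int_{r_1}^\infty r^{-5}\,dr<S_6+\frac3{640}<\frac{85}{1024}.
\]
Hence $\gamma(1/4)>6\cdot171/1024=1026/1024>1$, and Proposition \ref{criterion} gives $\alpha_7^*=0$. All the upper bounds in Theorem \ref{main} are now proved.

\subsection{Prism}

In this subsection we prove Theorem \ref{prism}. A competitor for $\PP$ need not be symmetric, and its lower region may enter the upper half-space. The label $*$ was introduced for this reason.

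Let $n\ge5$ and $h:=1-\frac1{2c}$. Then $0<h<0.36$, so by the previous estimates on $\gamma$ Proposition \ref{key} applies with this $h$. If $X\in K^h$, the vertical component of $cX+w_i$ is at most $c(h-1)=-1/2$. Adding $\hat z$ therefore does not increase the length of this vector, which means that $|cX+w_i-w_*|\le1$. Besides \eqref{support} we thus have, for unit vectors $\nu$,
\begin{equation}\label{support2}
c\,\Phi_{K^h}(\nu)\le1-(w_i-w_*)\cdot\nu,\qquad i=1,\dots,n .
\end{equation}

Let $N=\phi_1(\PP)$ be an Almgren competitor, let $B\supset\overline{B_0}$ be a ball, and let $W_j$ be the regions given by Lemma \ref{regions}. We apply Lemma \ref{identity} to
\[
U_0:=W_+\cap H,\qquad U_*:=W_-\cap H,\qquad U_i:=W_i\cap H\quad(1\le i\le n),
\]
and Proposition \ref{key} to $U:=U_0\cup U_*$. Up to null sets, $\partial^*U\cap H\cap B$ is the union of the $M_{0i}$ and the $M_{*i}$ with $1\le i\le n$, and $\partial^*U\cap\Gamma=A_0\cup A_*$. Using \eqref{support}, \eqref{support2} and $ch=c-\frac12$, we get
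\[
\begin{aligned}
\h^d(N\cap H\cap B)-\h^d(\C\cap B)&\ge ch\bigl(|A_0|+|A_*|\bigr)-c|A_0|+(1-c)|A_*|\\
&=\tfrac12\bigl(|A_*|-|A_0|\bigr).
\end{aligned}
\]
Let $\chi:=\frac12(\mathbf 1_{W_+}-\mathbf 1_{W_-})$, and let $\chi^+$ and $\chi^-$ be its traces on $\Gamma$ from above and from below. The last expression equals $-\int_{\Gamma\cap B}\chi^+\,d\h^d$. In the lower half-space the roles of $W_+$ and $W_-$ are exchanged, and the same argument gives the lower bound $\int_{\Gamma\cap B}\chi^-\,d\h^d$. Adding the two inequalities,
\[
\h^d(N\cap B)-\h^d(\PP\cap B)\ge\h^d(N\cap\Gamma\cap B)-\int_{\Gamma\cap B}(\chi^+-\chi^-)\,d\h^d .
\]
Now $|\chi^+-\chi^-|\le1$, and $\chi^+=\chi^-$ on $\Gamma\setminus N$ because $\chi$ is locally constant outside $N$. The right-hand side is therefore nonnegative, and Theorem \ref{prism} is proved.

\section{Non-minimal cones}\label{nonminimal}

We now prove the lower bounds in Theorem \ref{main}. Let $d\in\{3,4\}$ and $0\le\alpha<c$. As in the three-dimensional constructions of \cite{Bra,Cav}, we flatten the cone near its vertex. Here the displacement is a power of the distance from the vertex.

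Let $r(x):=|(x,\tau(x))|$, and for $\varepsilon>0$ let
\[
u:=\min\bigl\{\tau,\ (r^{2-d}-\varepsilon)^+\bigr\},\qquad f:=\tau-u .
\]
The function $u$ equals $\tau$ near the origin, is Lipschitz, and has compact support. So
\[
\phi_t(x,z):=\bigl(x,\min\{z,\tau(x)-t\,u(x)\}\bigr)
\]
is a sliding deformation of $\C$. The competitor $M_\varepsilon:=\phi_1(\C)$ consists of the graph of $f$ and of the parts of the vertical folds below it. We apply Lemma \ref{identity} with $U_0=\{z>f\}$, $U_i=V_i\cap\{z<f\}$ and $U_*=\emptyset$. The integrals over the vertical folds vanish, so the change of energy is
\begin{equation}\label{change}
\begin{aligned}
\mathcal E_\varepsilon&:=J_\alpha(M_\varepsilon\cap B)-J_\alpha(\C\cap B)\\
&\phantom{:}=\sum_{i=1}^n\int_{M_{0i}}(1-w_i\cdot\nu_{0i})\,d\h^d-(c-\alpha)\,|\{f=0\}| .
\end{aligned}
\end{equation}

By symmetry it is enough to work in the sector where $\tau(x)=a_1\cdot x$. Let $\Omega$ be the intersection of the corresponding sloping fold with the unit sphere of $w_1^\perp$. We write
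\[
(x,\tau(x))=r\omega,\qquad\omega\in\Omega,\qquad\mu:=\omega\cdot\hat z .
\]
Then $dx=c\,r^{d-1}dr\,d\omega$ and $\tau=r\mu$. The function $\mu$ has a positive minimum on $\Omega$, and $\mu^2\le1-c^2<1/2$. In the direction $\omega$ the set $\{f=0\}$ is an interval $0\le r\le r_\varepsilon(\omega)$. As $\varepsilon\to0$, the radii $r_\varepsilon$ converge uniformly to $r_0:=\mu^{-1/(d-1)}$.

We have $(\nabla r,0)=\omega+\mu\,w_1/c$. Put $\sigma:=(d-2)r^{1-d}$. Where $0<u<\tau$, the downward normal to the graph of $f$ is proportional to
\[
Y:=(\nabla f,-1)=\frac{1+\sigma\mu}{c}\,w_1+\sigma\,\omega .
\]
Since $\omega\perp w_1$, the integrand in \eqref{change}, taken with respect to $dx$, is
\[
|Y|-w_1\cdot Y\le\frac{c\,\sigma^2}{2(1+\sigma\mu)} .
\]
Where $u=0$ the integrand vanishes. For $r\ge r_0$ we have $\sigma\mu\le(d-2)\mu^2\le1$, and so $(1+\sigma\mu)^{-1}\le1-\sigma\mu/2$. It follows that
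\[
\int_{r_0}^\infty\frac{\sigma^2\,r^{d-1}}{1+\sigma\mu}\,dr\le(d-2)\,\mu^{\frac{d-2}{d-1}}\,(1-\kappa\mu^2),\qquad\kappa:=\frac{(d-2)^2}{2(2d-3)} .
\]
Therefore
\[
\limsup_{\varepsilon\to0}\mathcal E_\varepsilon\le nc\int_\Omega\left[\frac{c(d-2)}2\,\mu^{\frac{d-2}{d-1}}(1-\kappa\mu^2)-\frac{c-\alpha}{d}\,\mu^{-\frac d{d-1}}\right]d\omega .
\]
The expression in brackets is a concave function of $\mu>0$. Let $\bar\mu$ be the mean of $\mu$ over $\Omega$. By Jensen's inequality, the right-hand side is negative as soon as
\begin{equation}\label{better}
\alpha<c\left[1-\frac{d(d-2)}2\,\bar\mu^2\,(1-\kappa\bar\mu^2)\right].
\end{equation}
For such $\alpha$ and small $\varepsilon$, the set $M_\varepsilon$ has less energy than the cone.

In Appendix \ref{app} we show that $\bar\mu<0.49$ in both dimensions. We have $\kappa=1/6$ for $d=3$ and $\kappa=2/5$ for $d=4$, so the bracket in \eqref{better} is decreasing in $\bar\mu\in[0,1]$. Evaluating it at $0.49$, we conclude that
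\[
\alpha_4^*\ge0.654\sqrt{5/8}>0.51,\qquad\alpha_5^*\ge0.131\sqrt{3/5}>0.1 .
\]
This completes the proof of Theorem \ref{main}.

For $n=4$ and $\alpha=1/2$, the set $M_\varepsilon\cup R(M_\varepsilon)$ has less area than $\mathbf{\Pi}^4$, in agreement with the classification in \cite{Val}.

\appendix
\section{Properties of simplices}\label{app}

\paragraph{Moments on the boundary of $P$}
The facet $\{a_n\cdot x=1\}$ of $P$ has vertices $-(n+1)a_j$, for $j=1,\dots,d$. Let $t_1,\dots,t_d$ be the barycentric coordinates of a point $p$ of this facet, and let $Q:=\sum_jt_j^2$. Then
\[
q=|p|^2=(n+1)\bigl[(n-1)Q-(1-Q)\bigr]=(n+1)(nQ-1).
\]
Dirichlet's formula reads
\[
\E\bigl[t_1^{k_1}\cdots t_d^{k_d}\bigr]=\frac{(d-1)!\;k_1!\cdots k_d!}{(d-1+k_1+\dots+k_d)!}.
\]
It gives $\E[Q]=2/n$, and so $\E[q]=n+1$. For $n=7$ it also gives
\[
\begin{aligned}
\E[Q^2]&=\frac{6\cdot24+30\cdot4}{6\cdot7\cdot8\cdot9}=\frac{11}{126},\\
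\E[Q^3]&=\frac{6\cdot720+90\cdot48+120\cdot8}{6\cdot7\cdot8\cdot9\cdot10\cdot11}=\frac{20}{693}.
\end{aligned}
\]
In this case $y=q/8-1=7Q-2$. Hence $\E[y]=0$, $\E[y^2]=\frac{77}{18}-4=\frac5{18}$ and $\E[y^3]=\frac{980}{99}-\frac{77}3+16=\frac{23}{99}$, which is \eqref{moments}.

\paragraph{Mean height of a sloping fold}
The fold over $\Omega$ is the set of $y\in w_1^\perp$ such that $w_j\cdot y\le0$ for $j=2,\dots,n$. The outer unit normals to its faces within $w_1^\perp$ are $\xi_j:=\frac2{\sqrt3}(w_j-\frac12w_1)$. They satisfy
\[
\xi_j\cdot\xi_l=\frac13\quad(j\ne l),\qquad\xi_j\cdot\hat z=-\frac c{\sqrt3}.
\]
Thus $\Omega$ is a regular spherical simplex of dimension $d-1$ with dihedral angle $\arccos(-1/3)$. The function $\mu$ is the restriction of a linear function, so $\Delta\mu=-(d-1)\mu$ on the sphere. By the divergence theorem,
\[
\bar\mu=\frac{c}{\sqrt3\,(d-1)}\cdot\frac{\h^{d-2}(\partial\Omega)}{\h^{d-1}(\Omega)} .
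\]

For $d=3$, the set $\Omega$ is a triangle with sides $\arccos(-1/4)$. Its perimeter is less than $5.471$, and its area is $3\arccos(-1/3)-\pi>2.59$. Hence
\[
\bar\mu<\frac12\sqrt{\frac5{24}}\cdot\frac{5.471}{2.59}<0.49 .
\]

For $d=4$, the four faces of $\Omega$ are triangles with angles $\arccos(-1/4)$, so
\[
\h^2(\partial\Omega)=4\bigl(3\arccos(-1/4)-\pi\bigr)<9.316 .
\]
A regular spherical tetrahedron with dihedral angle $\vartheta$ has edge length $\ell$ given by $\cos\ell=\cos\vartheta/(1-2\cos\vartheta)$. By Schl\"afli's formula \cite{Mil}, the derivative of its volume with respect to $\vartheta$ is half the sum of the edge lengths, namely $3\ell$. The volume is $\pi^2/8$ at $\vartheta=\pi/2$, and $\ell\ge\pi/2$ for $\vartheta\ge\pi/2$. Therefore
\[
\h^3(\Omega)\ge\frac{\pi^2}8+\frac{3\pi}2\arcsin\frac13>2.835,
\qquad
\bar\mu<\frac1{3\sqrt5}\cdot\frac{9.316}{2.835}<0.49 .
\]

\end{document}
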